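\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\LARGE\bf The Tur\'an number of long powers of paths and cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\ \
Xiao, Katona, Xiao and Zamora conjectured a bound for the Tur\'an number of the square of a $k$-vertex path. Yuan proved it for fixed $k$ and large $n$, treated all powers $P_k^p$, and asked for $\ex(n,P_k^p)$ for all $n$, $k$ and $p$. We answer this question asymptotically: for every fixed $p$ we give an explicit formula, valid up to $o(n^2)$ in the whole range $p<k\le n$. In particular, the conjectured bound for squares holds asymptotically up to $k=(0.9148\ldots)n$ and fails beyond this point. We also solve the corresponding problem for powers of cycles. Finally, we prove an asymptotically sharp edge-density version of the bandwidth theorem for graphs on $k\ge n/2$ vertices.

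\smallskip
\noindent{\bf Keywords}\ \ Tur\'an number, Power of a path, Power of a cycle, Bandwidth.

\section{Introduction}

Graphs are finite and simple, and $e(G)$ is the number of edges of $G$. We write $\ex(n,H)$ for the largest value of $e(G)$ over $n$-vertex graphs $G$ with no copy of $H$. The graphs $P_k^p$ and $C_k^p$ arise from the path and the cycle on $k$ vertices by making any two vertices at distance at most $p$ adjacent. Throughout, $p\ge2$ is fixed,
\[ r=p+1, \]
and $x_+=\max\{x,0\}$.

For fixed $k\ge r$, the Erd\H{o}s--Stone theorem \cite{ES} gives $\ex(n,P_k^p)=(1-\frac1p)\frac{n^2}{2}+o(n^2)$. Our aim is to find the leading term when $k$ is allowed to be as large as $n$. For ordinary paths the answer is classical. It refines the theorem of Erd\H{o}s and Gallai \cite{EG}.

\begin{theorem}[\textbf{Faudree and Schelp} \cite{FS}, \textbf{Kopylov} \cite{Ko}]
If $n=q(k-1)+u$ with $0\le u<k-1$, then $\ex(n,P_k)=q\binom{k-1}{2}+\binom u2$.
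\end{theorem}

Xiao, Katona, Xiao and Zamora \cite{XKXZ} found $\ex(n,P_5^2)$ and $\ex(n,P_6^2)$ and proposed an analogue for squares.

\begin{conjecture}[\textbf{Xiao, Katona, Xiao and Zamora} \cite{XKXZ}]\label{conj}
\[ \ex(n,P_k^2)\le\max_i\left\{\frac{i(\lfloor 2k/3\rfloor-2)}{2}+i(n-i)\right\}. \]
\end{conjecture}

For fixed $k$ and large $n$ this follows from the next theorem.

\begin{theorem}[\textbf{Yuan} \cite{Yu}]\label{yuan}
Fix $k\ge r$. Let $s=2\lfloor k/r\rfloor+1$ if $k\equiv p\pmod r$, and $s=2\lfloor k/r\rfloor$ otherwise. For large $n$, an extremal graph for $P_k^p$ is obtained by placing an extremal graph for $P_s$ in one class of a suitable complete $p$-partite graph.
\end{theorem}

Yuan observed that this description fails for $k=n$, and raised the problem of determining $\ex(n,P_k^p)$ for all $n,k,p$. The minimum degree version of this problem is well understood. Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} settled the spanning case for large $n$. Allen, B\"ottcher and Hladk\'y \cite{ABH} treated squares of linear length, and Hng \cite{Hn} treated higher powers. Under edge conditions, the closest results for subgraphs of linear size concern vertex-disjoint cliques, with no requirement that the cliques be linked together. They are due to Allen, B\"ottcher, Hladk\'y and Piguet \cite{ABHP} for triangles and to Hou, Hu, Liu and Zhang \cite{HHLZ} for $K_4$.

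We solve Yuan's problem up to $o(n^2)$. All the constructions have the following form.

\begin{definition}
The graph $G_a(y;x_1,\dots,x_m)$ consists of $a$ independent sets of size $y$ and $m$ cliques of sizes $x_1,\dots,x_m$, all disjoint. Each of the independent sets is completely joined to the rest of the graph. There are no edges between different cliques.
\end{definition}

Put $t=k/r$ and $z=n-rt$. Ignoring rounding for the moment, we use three families of $n$-vertex graphs.
\begin{itemize}
\item[(A)] If $n\ge2pt$, write $n=2ptq+u$ with an integer $q\ge1$ and $0\le u<2pt$. Take
\[ G_{p-1}\Big(2tq+\frac{(u-2t)_+}{p-1};\ \underbrace{2t,\dots,2t}_{q},\ \min\{u,2t\}\Big). \]
Up to $O(n)$, its number of non-edges is
\begin{equation}\label{A}
2t^2q(pq-1)+2tqu+\frac{(u-2t)_+^2}{2(p-1)}.
\end{equation}
\item[(B)] For an integer $1\le a\le p-1$, take $G_a(t+z/a;\,(r-a)t)$. Here the count is
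\begin{equation}\label{B}
\frac{(at+z)^2}{2a}=2tz+\frac{(z-at)^2}{2a}.
\end{equation}
\item[(C)] If $z\le t$, take $G_{p-1}(z;\,rt-(p-1)z,\,z)$. Here the count is
\begin{equation}\label{C}
nz-\frac{rz^2}{2}=2tz+(p-1)\Big(tz-\frac{z^2}{2}\Big).
\end{equation}
\end{itemize}

\begin{definition}
Let $n>0$ and $t\ge0$ be real. For $0<t\le\frac n{2p}$, let $\mu(n,t)$ be the number \eqref{A}. For $\frac n{2p}<t\le\frac nr$, let $\mu(n,t)$ be the least of the $p-1$ numbers \eqref{B} and, if $z\le t$, the number \eqref{C}. Finally, put $\mu(n,0)=\frac{n^2}{2p}$, and $\mu(n,t)=0$ for $t>\frac nr$.
\end{definition}

\begin{theorem}\label{main}
For every $p\ge2$, uniformly for $p+1\le k\le n$,
\[ \ex(n,P_k^p)=\frac{n^2}{2}-\mu\Big(n,\frac{k}{p+1}\Big)+o(n^2). \]
\end{theorem}

The content of the theorem lies in the case where $k$ is linear in $n$. Family (A) is the construction of \cite{XKXZ,Yu}, which therefore stays asymptotically optimal for all $k\le\frac{p+1}{2p}n$. For squares the result reads as follows.

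\begin{corollary}\label{square}
Let $3\le k\le n$ and $t=k/3$. Let $u\in[0,4t)$ be the remainder of $n$ modulo $4t$, and put
\[ \kappa_0=\frac{3(8+\sqrt2)}{31}=0.9110\ldots,\qquad \kappa_1=\frac{3(13+\sqrt{10})}{53}=0.9148\ldots. \]
Then
\[ \ex(n,P_k^2)=o(n^2)+\begin{cases}
\frac{n^2}{4}+\frac{nt}{2}-\frac{u(2t-u)}{4}, & k\le\frac34n,\ u\le2t,\\[3pt]
\frac{n^2}{4}+\frac{nt}{2}+\frac{(u-2t)(4t-u)}{4}, & k\le\frac34n,\ u\ge2t,\\[3pt]
2t(n-t), & \frac34n\le k\le\kappa_0n,\\[3pt]
n^2-2nk+\frac32k^2, & \kappa_0n\le k\le n.
\end{cases} \]
Suppose that $k/n\to\kappa>0$. If $\kappa<\kappa_1$ and $\kappa\notin\{\frac37,\frac3{11},\frac3{15},\dots\}$, then Conjecture \ref{conj} holds for large $n$. At the excluded values its two sides differ by $o(n^2)$. If $\kappa>\kappa_1$, it fails for large $n$.
\end{corollary}

For cycles, divisibility affects the leading term only when $k<n/2$.

\begin{theorem}\label{cycle}
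For every $p\ge2$, uniformly for $p(p+1)\le k\le n$,
\[ \ex(n,C_k^p)=\frac{n^2}{2}-\mu\Big(n,\frac{k^*}{p+1}\Big)+o(n^2), \]
where $k^*=k$ if $p+1$ divides $k$, and $k^*=\max\{k,n/2\}$ otherwise.
\end{theorem}

A graph has \emph{bandwidth} at most $b$ if its vertices can be ordered so that adjacent vertices are at most $b$ places apart. The bandwidth theorem of B\"ottcher, Schacht and Taraz \cite{BST} gives the minimum degree that forces all spanning $r$-colourable graphs of bounded degree and small bandwidth. Here is a counterpart for the number of edges. It says that, for $k\ge n/2$, the graph $P_k^p$ is asymptotically the hardest one to force.

\begin{theorem}\label{band}
For all $p\ge2$, $\Delta$ and $\eta>0$ there are $\beta>0$ and $n_0$ such that the following holds for $n\ge n_0$ and $n/2\le k\le n$. Every $n$-vertex graph with at least $\frac{n^2}{2}-\mu(n,\frac k{p+1})+\eta n^2$ edges contains every $(p+1)$-colourable graph with at most $k$ vertices, maximum degree at most $\Delta$ and bandwidth at most $\beta n$.
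\end{theorem}

The constant $1/2$ cannot be lowered, see Section 3.

\begin{corollary}\label{planar}
Fix $\Delta\ge6$ and let $n/2\le k\le n$. The maximum of $\ex(n,H)$ over all $k$-vertex planar graphs $H$ of maximum degree at most $\Delta$ is $\ex(n,P_k^3)+o(n^2)$.
\end{corollary}

Our proofs reduce these statements to a problem about fractional packings of cliques. This is the connected matching method of \L uczak \cite{Lu}, with the clique components used in \cite{ABH,Hn}. The main new step is the solution of the fractional problem, Theorem \ref{weighted}. For $n\ge2pt$ we spread a maximum packing as evenly as possible and use it to choose a fractional set of vertices to delete. This plays the role of the deletion of four or six vertices in the inductions of \cite{XKXZ}. For $n<2pt$ we combine linear programming duality with the symmetrization of Zykov \cite{Zy} and Motzkin and Straus \cite{MS}, applied first to vertices and then to classes of cliques.

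\section{Proofs of the main results}

\subsection{A weighted Tur\'an problem}

We first record some properties of $\mu$, which is homogeneous of degree two in $(n,t)$.

\begin{lemma}\label{mu}
For fixed $n$, the function $\mu(n,t)$ is continuous in $t$. It equals $2t(n-rt)$ for $\frac n{2r}\le t\le\frac n{2p}$. For $t\ge\frac n{2r}$ it is non-increasing and at most $\frac{n^2}{2r}$.
\end{lemma}

\begin{proof}
Expression \eqref{A} takes the same value at $(q,u)=(q,2pt)$ and at $(q+1,0)$, and it equals $\frac{n^2}{2p}+O(nt)$. For $q=1$ and $u\le2t$ it equals $2t(n-rt)=2tz$. At $t=\frac n{2p}$ the least of the available numbers \eqref{B}, \eqref{C} is also $2tz$, attained by $a=p-1$. At $z=t$ the number \eqref{C} exceeds \eqref{B} with $a=1$, so its appearance causes no jump. At $z=0$ it vanishes. This proves continuity.

The function $2t(n-rt)$ decreases from $\frac{n^2}{2r}$ for $t\ge\frac n{2r}$. The numbers \eqref{B} decrease in $t$, since $at+z=n-(r-a)t$. So does \eqref{C}, since it increases with $z$ for $z\le n/r$.
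\end{proof}

Let $R$ be a graph. We say that a vertex $x$ \emph{misses} a vertex $v$ if $xv\notin E(R)$. In particular, every vertex misses itself. For real functions $f,g$ on $V(R)$ put
\[ |f|=\sum_vf(v),\qquad B(f,g)=\sum_{(x,v):\ x\text{ misses }v}f(x)g(v), \]
\[ Q(f)=\frac12B(f,f)=\frac{|f|^2}{2}-\sum_{xv\in E(R)}f(x)f(v). \]
Vertices and vertex sets are identified with their indicator functions. A \emph{weighting} is a non-negative function on $V(R)$.

Call two $r$-cliques of $R$ neighbours if they share $r-1$ vertices. A \emph{component} is a connected component of this relation, so it is a family of $r$-cliques. Let $\mathcal C$ be a component and $f$ a weighting. A \emph{packing} is a function $M:\mathcal C\to[0,\infty)$ whose \emph{load} $m(v)=\sum_{K\ni v}M(K)$ is at most $f(v)$ for all $v$. Its size is $\sum_KM(K)$, and $K$ is \emph{used} if $M(K)>0$. Let $\nu(\mathcal C,f)$ be the maximum size of a packing.

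A \emph{cover} of $\mathcal C$ is a function $w:V(R)\to[0,1]$ with $w(K):=\sum_{v\in K}w(v)\ge1$ for all $K\in\mathcal C$. By duality, $\nu(\mathcal C,f)$ is the minimum of $\sum_vw(v)f(v)$ over all covers. Hence it is continuous and non-decreasing in $f$. The same holds for
\[ \tau(f)=\max_{\mathcal C}\nu(\mathcal C,f), \]
which we take to be $0$ if $R$ has no $r$-clique.

\begin{theorem}\label{weighted}
If $f$ is a weighting with $|f|=n>0$ and $\tau(f)\le t$, then $Q(f)\ge\mu(n,t)$.
\end{theorem}

\subsection{The weighted problem for $n\ge2pt$}

Fix a weighting $f$ with $|f|=n$ and a component $\mathcal C$ with $\nu=\nu(\mathcal C,f)>0$. Among the packings of size $\nu$, choose $M$ to minimize $\sum_{v\in\supp f}m(v)^2/f(v)$. For $v\in\supp f$ put
\[ \ell(v)=\frac{m(v)}{f(v)}\in[0,1],\qquad c(v)=\frac1{\max\{\ell(v),1/2\}}\in[1,2]. \]
This notation is used in the next three lemmas. Note that $|m|=r\nu$.

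\begin{lemma}\label{swap}
Every used clique $K$ contains a vertex with $\ell=1$. Let $x\in\supp f$. If $x$ misses no vertex of $K$, then $\ell(x)=1$. If $x$ misses exactly one vertex $v$ of $K$, then $\ell(x)\ge\ell(v)$.
\end{lemma}

\begin{proof}
If $\ell<1$ on $K$, we could increase $M(K)$. Now let $v\in K$, and suppose that $x\notin K$ is adjacent to all of $K-v$. Then $K-v+x\in\mathcal C$. If $\ell(x)<\ell(v)$, moving a small amount from $K$ to $K-v+x$ gives a packing of the same size. The minimized sum has derivative $2\ell(x)-2\ell(v)<0$ in this direction, a contradiction. So $\ell(x)\ge\ell(v)$. This gives both remaining statements for $x\notin K$. If $x\in K$, the only vertex of $K$ missed by $x$ is $x$ itself.
\end{proof}

\begin{lemma}\label{remove}
There is a weighting $\rho\le f$ such that
\begin{itemize}
\item[(a)] $|\rho|\le2p\nu$,
\item[(b)] $Q(\rho)\ge2\nu(|\rho|-r\nu)$,
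\item[(c)] $Q(f)-Q(f-\rho)\ge2\nu(n-r\nu)$.
\end{itemize}
In particular, $Q(f)\ge2\nu(n-r\nu)$.
\end{lemma}

\begin{proof}
List each used clique $K$ as $v_1,\dots,v_r$ with $1=\ell(v_1)\ge\ell(v_2)\ge\dots\ge\ell(v_r)$. Define
\[ c_K(v_1)=2-c(v_2),\qquad c_K(v_i)=c(v_i)\ \ (i\ge2),\qquad \rho(v)=\sum_{K\ni v}M(K)c_K(v). \]
The values of $c_K$ are non-negative, any two of them sum to at least $2$, and their total is at most $2+2(r-2)=2p$. This gives (a).

Let $U=\{v\in\supp f:\ell(v)<1\}$. On $U$ we have $\rho=cm=\min\{2\ell,1\}f$. Outside $U$ we have $\rho\le m=f$. Thus $\rho\le f$.

We claim that
\begin{equation}\label{deg}
B(x,\rho)\ge\nu\,c(x)\qquad(x\in U).
\end{equation}
Let $K$ be used. By Lemma \ref{swap}, $x$ misses a vertex of $K$. If it misses exactly one, say $v$, then $\ell(v)\le\ell(x)<1$, so $c_K(v)=c(v)\ge c(x)$. If it misses two or more, their $c_K$-values sum to at least $2\ge c(x)$. Multiplying by $M(K)$ and summing proves \eqref{deg}.

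Since $c^2\ge4(c-1)$, inequality \eqref{deg} gives
\begin{equation}\label{inner}
Q(\rho)\ge\frac\nu2\sum_{x\in U}c(x)^2m(x)\ge2\nu\sum_{x\in U}\big(\rho(x)-m(x)\big).
\end{equation}
As $\rho\le m$ outside $U$, the last sum is at least $|\rho|-r\nu$. This is (b).

If $x\in U$ and $f(x)>\rho(x)$, then $\ell(x)<1/2$ and $c(x)=2$. By \eqref{deg} and \eqref{inner},
\[ Q(f)-Q(f-\rho)=B(f-\rho,\rho)+Q(\rho)\ge2\nu\sum_{x\in U}\big(f(x)-m(x)\big)=2\nu(n-r\nu).\qedhere \]
\end{proof}

The next lemma is needed only for Theorems \ref{cycle} and \ref{band}.

\begin{lemma}\label{flex}
If $\nu\ge\frac n{2r}$ and $Q(f)<\frac{n^2}{2r}$, then some member of $\mathcal C$ lies in an $(r+1)$-clique.
\end{lemma}

\begin{proof}
Suppose not, so that every vertex misses a vertex of every used clique. Put $g=cm$ on $\supp f$ and $g=0$ elsewhere. Then $g\le f$. The proof of \eqref{deg}, with $c$ in place of $c_K$, gives $B(x,g)\ge\nu c(x)$ for all $x\in\supp f$. Again $c(x)=2$ whenever $f(x)>g(x)$. By the Cauchy--Schwarz inequality, $\sum c^2m\ge|g|^2/(r\nu)$. Therefore
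\[ Q(f)\ge B(f-g,g)+Q(g)\ge\frac nr(n-|g|)+\frac{|g|^2}{2r}=\frac{n^2+(n-|g|)^2}{2r}, \]
a contradiction.
\end{proof}

For $t>0$ and $y\ge0$, write $y=2tq+s$ with an integer $q\ge0$ and $0\le s\le2t$, and define
\begin{equation}\label{L}
L(y,t)=\frac{(p-1)y^2}{2}+2t(q+1)(y-tq)=\frac{py^2}{2}+ty+\frac{s(2t-s)}{2}.
\end{equation}
Put $L(y,0)=py^2/2$. The second expression shows that $L$ is well defined and continuous. The first has $t$-derivative $2(q+1)s\ge0$, so $L$ is non-decreasing in $t$.

\begin{lemma}\label{lagr}
If $f$ is a weighting and $y\ge2\tau(f)$, then $y|f|-Q(f)\le L(y,\tau(f))$.
\end{lemma}

\begin{proof}
Put $D(f,y)=y|f|-Q(f)-L(y,\tau(f))$. Suppose that $D(f_0,y_0)>0$ with $y_0\ge2\tau(f_0)$. Choose a maximizer $(f,y)$ of $D$ on the compact set
\[ \{(f,y):\ 0\le f\le f_0,\ 2\tau(f)\le y\le y_0\}, \]
with $y$ as small as possible. Write $n=|f|$ and $t=\tau(f)$.

\textbf{Case 1.} $t=0$. Then $\supp f$ contains no $r$-clique. The Motzkin--Straus theorem \cite{MS} states that in this situation $Q(f)\ge\frac{n^2}{2p}$. Hence $yn-Q(f)\le py^2/2$, contradicting $D(f,y)>0$.

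\textbf{Case 2.} $y=2t>0$. Lemma \ref{remove}, applied to a component with $\nu=t$, gives $2tn-Q(f)\le2rt^2=L(2t,t)$. This is again a contradiction.

\textbf{Case 3.} $y>2t>0$. Write $y=2tq+s$ with $q\ge1$ and $0<s\le2t$. Take $\rho$ from Lemma \ref{remove} for a component with $\nu=t$, and put
\[ \theta=\frac s{2t},\qquad f'=f-\theta\rho,\qquad y'=2tq. \]
By (b) and (c),
\begin{align*}
Q(f)-Q(f')&=\theta\big(Q(f)-Q(f-\rho)\big)+\theta(1-\theta)Q(\rho)\\
&\ge s(n-rt)+s(1-\theta)(|\rho|-rt).
\end{align*}
Also $yn-y'|f'|=sn+sq|\rho|$. Using (a) and $q\ge1$, we obtain
\begin{align*}
\big(yn-Q(f)\big)-\big(y'|f'|-Q(f')\big)&\le s(q-1+\theta)|\rho|+srt(2-\theta)\\
&\le2ptqs+2ts+\frac{(p-1)s^2}{2}\\
&=L(y,t)-L(y',t).
\end{align*}
Since $\tau(f')\le t$, we have $L(y',\tau(f'))\le L(y',t)$, and so $D(f',y')\ge D(f,y)$. Moreover $0\le f'\le f_0$ and $2\tau(f')\le2t\le y'<y$. This contradicts the choice of $(f,y)$.
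\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted} for $n\ge2pt$]
For $t=0$ this is the Motzkin--Straus theorem. Otherwise write $n=2ptq+u$ as in (A), and put $s=(u-2t)_+/(p-1)$ and $y=2tq+s$. Then $0\le s<2t$ and $y\ge2t\ge2\tau(f)$. By Lemma \ref{lagr} and the monotonicity of $L$,
\[ Q(f)\ge yn-L(y,t)=2t^2q(pq-1)+2tqu+s(u-2t)-\frac{(p-1)s^2}{2}=\mu(n,t).\qedhere \]
\end{proof}

\subsection{The weighted problem for $n<2pt$}

In this range we work with a single component. We first treat weightings that have already been symmetrized.

\begin{lemma}\label{level}
Let $g$ be a weighting and $\mathcal C$ a component, with $\nu=\nu(\mathcal C,g)>0$ and $n=|g|\le2p\nu$. Let $w$ be a cover of $\mathcal C$ with $\sum_vw(v)g(v)=\nu$. Suppose that any two distinct vertices of $\supp g$ with the same value of $w$ are adjacent. Then $Q(g)\ge\mu(n,\nu)$.
\end{lemma}

\begin{proof}
By scaling, assume $\nu=1$. Then $z=n-r$ lies in $[0,p-1]$. If $z=0$ then $\mu(n,1)=0$, so assume $z>0$. Put $\varphi(x)=x-x^2/2$ and $\delta=\mu(n,1)-2z$. By \eqref{B} and \eqref{C},
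\begin{equation}\label{delta}
\delta\le\frac{(z-a)^2}{2a}\ \ (a=1,\dots,p),\qquad \delta\le\frac12,\qquad \delta\le(p-1)\varphi(z)\ \text{ if }z\le1.
\end{equation}
Here the case $a=p$ follows from the case $a=p-1$, because $(z-a)^2/a$ increases with $a$ for $a\ge z$. The bound $1/2$ follows by taking $a=\lceil z\rceil$. We must show that $Q(g)\ge2z+\delta$.

Let $M$ be a maximum packing, with load $m$, and put $h=g-m$. Then $|h|=z$. The set $W=\{v\in\supp g:w(v)=0\}$ is a clique by hypothesis. Call $K\in\mathcal C$ \emph{tight} if $K\subseteq\supp g$ and $w(K)=1$. By complementary slackness, every used clique is tight and $\supp h\subseteq W$. For a tight $K$, put $K^+=K\setminus W$, which is non-empty. Call $K$ \emph{flat} if $w$ is constant on $K^+$. We need two observations about tight cliques $K$ and $K'$.

\smallskip
($\alpha$) \emph{Every $u\in W\setminus K$ misses at least two vertices of $K^+$.} Indeed, $u$ is adjacent to all of $K\cap W$. If it missed at most one vertex of $K^+$, it could replace a vertex of $K^+$. This would give a member of $\mathcal C$ of $w$-weight less than $1$.

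\smallskip
($\beta$) \emph{If $K\cap W=K'\cap W$ and $K$ is not flat, then $B(K^+,K'^+)\ge1$.} Otherwise $K^+$ and $K'^+$ are disjoint and completely joined. For all $v\in K^+$ and $v'\in K'^+$, both $K-v+v'$ and $K'-v'+v$ then lie in $\mathcal C$. This forces $w(v)=w(v')$, so $K$ is flat.

\smallskip
\textbf{Step 1. Reduction to one class of cliques.}
Put two used cliques in the same class if they have the same intersection with $W$ and are both flat or both non-flat. For class $i$, let $Z_i$ be this intersection and $\lambda_i$ the total $M$-weight. Define
\[ b_i=\frac1{\lambda_i}\sum_{K\text{ in class }i}M(K)\,K^+,\qquad \gamma_i=B(b_i,b_i). \]
Then $\sum_i\lambda_i=1$ and $g=h+\sum_i\lambda_i(Z_i+b_i)$. For a probability vector $\xi$ on the classes, put
\[ P(\xi)=Q\Big(h+\sum_i\xi_i(Z_i+b_i)\Big)-\frac12\sum_i\xi_i^2(\gamma_i-1)_+. \]
Clearly $Q(g)\ge P(\lambda)$.

Let $i\ne j$. Since $W$ is a clique, $B(Z_i-Z_j,Z_i-Z_j)=|Z_i\triangle Z_j|$. Also $B(Z_i,b_i)=0$, and $B(Z_i,b_j)\ge2|Z_i\setminus Z_j|$ by ($\alpha$). So, when mass is transferred between $\xi_i$ and $\xi_j$, the second derivative of $P$ is at most
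\[ -3|Z_i\triangle Z_j|+\min\{\gamma_i,1\}+\min\{\gamma_j,1\}-2B(b_i,b_j). \]
This is negative if $Z_i\ne Z_j$. If $Z_i=Z_j$, one of the two classes is non-flat, so $B(b_i,b_j)\ge1$ by ($\beta$) and the expression is at most $0$. Hence $P$ is concave along every such transfer, and one of any two positive coordinates can be emptied into the other without increasing $P$.

Repeating this, we put all the mass on one class. Write $Z,b,\gamma$ for its data. Then
\[ Q(g)\ge Q(h+Z)+B(h,b)+\tfrac12\min\{\gamma,1\}. \]

\textbf{Step 2. The estimate for one class.}
Let $a=|Z|\le p$ and $x=h(W\setminus Z)\le z$. If $a\ge1$, put $A=(z-x-a)^2/(2a)$. If $a=0$, then $x=z$, and we put $A=0$. The weighting $h+Z$ has total weight $a+z-x$ on $Z$. So the Cauchy--Schwarz inequality gives $Q(h+Z)\ge2(z-x)+A$. It remains to show that $A+E\ge\delta$, where
\[ E=B(h,b)-2x+\tfrac12\min\{\gamma,1\}. \]
By ($\alpha$) we have $B(h,b)\ge2x$, so $E\ge0$. If $\gamma\ge1$, then $E\ge\frac12\ge\delta$. If $x=0$, then $a\ge1$, and $A\ge\delta$ by \eqref{delta}. We may therefore assume $\gamma<1$ and $x>0$.

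By ($\beta$) the class is flat, and by ($\alpha$) the number $j=r-a$ is at least $2$. On $\Omega=\supp b$ we have $w=1/j$, so $\Omega$ is a clique, and so is $Z\cup\Omega$. This clique contains a member of $\mathcal C$, hence all its $r$-subsets lie in $\mathcal C$. In particular, $Z\cup J$ is tight for every $j$-subset $J$ of $\Omega$. By ($\alpha$), each $u\in W\setminus Z$ thus has at most $j-2$ neighbours in $\Omega$.

Since $b\le1$, we may write the maximum of $b(N(u))$ over $u\in W\setminus Z$ as $(j-2)\sigma$ with $0\le\sigma\le1$. Here $N(u)$ is the neighbourhood of $u$. Using $|b|=j$, and the Cauchy--Schwarz inequality on a neighbourhood attaining the maximum, we get
\[ B(h,b)\ge\big(j-(j-2)\sigma\big)x,\qquad \gamma=\sum_vb(v)^2\ge(j-2)\sigma^2. \]
Consequently
\[ E\ge(j-2)\Big((1-\sigma)x+\frac{\sigma^2}{2}\Big)\ge(p-1-a)\,\varphi(\min\{x,1\}). \]
Note that $a\le p-1$. We finish with \eqref{delta}.
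\begin{itemize}
\item If $a=p-1$, then $z-x\le z\le a$, so $A\ge(z-a)^2/(2a)\ge\delta$.
\item If $a\le p-2$ and $x\ge1$, then $E\ge\frac12\ge\delta$.
\item If $a=0$ and $x<1$, then $x=z$ and $E\ge(p-1)\varphi(z)\ge\delta$.
\item If $1\le a\le p-2$ and $x<1$, then $A+E\ge\frac{(z-x-a)^2}{2a}+\varphi(x)$. The right side is a concave function of $x\in[0,1]$, and it is at least $\delta$ at both endpoints.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted} for $n<2pt$]
Put $t_0=\frac n{2p}<t$, and suppose that $Q(f)<\mu(n,t)$. By Lemma \ref{mu}, $\mu(n,t)\le\mu(n,t_0)$. So the case already proved gives a component $\mathcal C$ with $\nu(\mathcal C,f)>t_0$. Call a weighting $g$ \emph{admissible} if
\[ |g|=n,\qquad Q(g)\le Q(f),\qquad t_0\le\nu(\mathcal C,g)\le t. \]
Then $f$ is admissible. No admissible $g$ has $\nu(\mathcal C,g)=t_0$, since Lemma \ref{remove} would give $Q(g)\ge2t_0(n-rt_0)=\mu(n,t_0)$.

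Choose an admissible $g$ with the smallest support, and a cover $w$ of $\mathcal C$ with $\sum wg=\nu(\mathcal C,g)$. Suppose that two distinct non-adjacent vertices $u,v\in\supp g$ have $w(u)=w(v)$. Since $B(u-v,u-v)=0$, the form $Q$ changes linearly when weight is moved between $u$ and $v$. Move weight in a direction in which $Q$ does not increase, until one of the two weights is zero.

During this movement $|g|$ and $\sum wg$ stay constant, so $\nu(\mathcal C,g)$ stays at most $t$. It also stays above $t_0$: otherwise, by continuity, we would meet an admissible weighting at which it equals $t_0$. We thus reach an admissible weighting of smaller support, which is impossible.

Hence Lemma \ref{level} applies to $g$. It gives $Q(f)\ge Q(g)\ge\mu(n,\nu(\mathcal C,g))\ge\mu(n,t)$, a contradiction.
\end{proof}

\subsection{The Tur\'an numbers of $P_k^p$ and $C_k^p$}

We now pass from packings to subgraphs. The techniques are standard. Walking through the cliques of a reduced graph and permuting colours inside a larger clique appear in \cite{ABH,BST,LS}, and the final greedy embedding follows \cite{KS}.

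\begin{lemma}\label{embed}
For all $\Delta$ and $\eta\in(0,1)$ there are $\beta>0$ and $n_0$ such that the following holds for $n\ge n_0$ and real $0<k\le n$. Let $G$ be an $n$-vertex graph with $e(G)\ge\frac{n^2}{2}-\mu(n,k/r)+\eta n^2$. Let $H$ have at most $k$ vertices and maximum degree at most $\Delta$, and let its vertices be ordered so that adjacent ones are at most $\beta n$ places apart. Then $H\subseteq G$ in each of the following cases.
\begin{itemize}
\item[(i)] $H$ has a proper $r$-colouring in which every interval $I$ of the ordering contains at most $|I|/r+2$ vertices of each colour.
\item[(ii)] $k\ge n/2$, and $H$ has a proper $(r+1)$-colouring in which the vertices of colour $r+1$, if any, and all their neighbours are among the first $\beta n$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
By homogeneity and uniform continuity, there is $\gamma\in(0,1)$ such that $\mu(n,t+\gamma n)\ge\mu(n,t)-\eta n^2/2$ for all $n$ and $t$. Put $d=\eta/4$ and $\lambda=\frac\gamma2(\frac d2)^\Delta$. Choose $\varepsilon>0$ small in terms of these constants and $\Delta$.

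\textbf{Step 1. A large component.}
Szemer\'edi's regularity lemma (see \cite{KS}) gives disjoint clusters $V_1,\dots,V_N\subseteq V(G)$ of a common size $n'\in[(1-\varepsilon)n/N,\,n/N]$. Here $1/\varepsilon\le N\le N_0(\varepsilon)$, and all but $\varepsilon N^2$ pairs of clusters are $\varepsilon$-regular. We take $\beta$ small in terms of $N_0$ and the earlier constants, and then $n_0$ large.

Let $R$ be the graph on $\{1,\dots,N\}$ whose edges are the $\varepsilon$-regular pairs of density at least $d$. Then $e(G)\le e(R)(n/N)^2+(d/2+3\varepsilon)n^2$. For the constant weighting $f=n/N$ this gives
\[ Q(f)\le\mu(n,k/r)-\tfrac34\eta n^2<\mu(n,k/r+\gamma n). \]
By Theorem \ref{weighted}, some component $\mathcal C$ has a maximum packing $M$ of size $\nu>k/r+\gamma n$. Note that $\nu\le n$. If $K\in\mathcal C$ is drawn with probability $M(K)/\nu$, then
\begin{equation}\label{prob}
\frac kr\Pr(i\in K)\le\frac{k}{r\nu}\cdot\frac nN\le(1-\gamma)\frac nN\qquad(1\le i\le N).
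\end{equation}
In case (ii) we have $\nu>\frac n{2r}$, and $Q(f)<\frac{n^2}{2r}$ by Lemma \ref{mu}. Lemma \ref{flex} then gives $K_0\in\mathcal C$ and a vertex $i_0$ adjacent to all of $K_0$. In case (i), let $K_0\in\mathcal C$ be arbitrary.

\textbf{Step 2. A homomorphism from $H$ to $R$.}
A \emph{frame} is an ordering of a member of $\mathcal C$. A \emph{move} passes from one frame to another by changing at most one entry. From any frame, some ordering of any given member of $\mathcal C$ can be reached in fewer than $N^r$ moves. In case (ii) every frame can be reached in fewer than $N^r$ moves, because with the help of $i_0$ any two entries of an ordering of $K_0$ can be exchanged in three moves.

Cut the ordering of $H$ into consecutive \emph{segments} of $\lfloor\beta n\rfloor$ vertices, and group these into \emph{blocks} of $\lceil\beta^{-1/2}\rceil$ segments. The last segment and the last block may be shorter. There are $O(\beta^{-1/2})$ blocks, each with $O(\beta^{1/2}n)$ vertices. For each block independently, draw a target $K\in\mathcal C$ as above. In case (ii), also order the target uniformly at random.

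Assign frames to the segments so that consecutive frames differ by a move, starting with an ordering of $K_0$. Use the first $N^r$ segments of each block to travel to its target (in case (i), to any ordering of it), and keep that frame for the rest of the block. Map a vertex of colour $j\le r$ to the $j$-th entry of the frame of its segment. Map the vertices of colour $r+1$ to $i_0$.

This is a homomorphism. Edges meeting colour $r+1$ lie in the first segment, and $i_0$ is adjacent to all of $K_0$. Any other edge lies within two consecutive segments. Their frames agree in the position of at least one of the two colours of the edge, so its ends go to distinct entries of a single frame.

The travelling segments contain $O(N^r\beta^{1/2}n)$ vertices in total, and at most $\beta n$ vertices have colour $r+1$. Fix $i\in V(R)$. The number of other vertices of a block $I$ that are mapped to $i$ is at most $X_I$, defined as follows. If $i$ is not in the target, $X_I=0$. Otherwise $X_I=|I|/r+2$ in case (i), and in case (ii) $X_I$ is the number of vertices of $I$ whose colour is the position of $i$ in the target.

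The variables $X_I$ are independent, and each is $O(\beta^{1/2}n)$. By \eqref{prob}, their sum has mean at most $(1-\gamma)n/N+O(\beta^{-1/2})$. Its variance is $O(\beta^{1/2}n^2)$. By Chebyshev's inequality and a union bound over $i$, some choice of targets maps at most $(1-2\gamma/3)n/N\le(1-\gamma/2)n'$ vertices to each $i$. Fix such a choice.

\textbf{Step 3. The embedding.}
Embed the vertices of $H$ in order, each into its assigned cluster. A vertex $v$ becomes \emph{active} just before the first vertex among $v$ and its neighbours is embedded. Its candidate set $A(v)$ is then the unused part of its cluster, which has size at least $\gamma n'/2$. Whenever a neighbour of $v$ is embedded before $v$, we intersect $A(v)$ with the neighbourhood of the image. We ensure that each such step keeps at least a $d/2$ fraction of $A(v)$. Thus $|A(v)|\ge\lambda n'>\varepsilon n'$ throughout.

When the turn of $v$ comes, at most $\beta n$ vertices have been used since $v$ became active. For each unembedded neighbour $v'$ of $v$, regularity shows that at most $\varepsilon n'$ vertices of $A(v)$ have fewer than $\frac d2|A(v')|$ neighbours in $A(v')$. Since $\lambda n'>\beta n+\Delta\varepsilon n'$, there is a suitable image for $v$.
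\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the upper bound, apply Lemma \ref{embed}(i) to $P_k^p$ with its natural order and its periodic $r$-colouring.

For the lower bound it suffices to consider sequences along which $k/n$ converges. If the limit is $0$, the balanced complete $p$-partite graph gives the bound. Otherwise, take the graph in (A), (B) or (C) that defines $\mu(n,t)$, where $t=k/r$. It has a bounded number of parts. Round all sizes down, delete $r$ further vertices from each clique (or all of them, if there are fewer), and add isolated vertices to restore the order $n$. The resulting graph has $\frac{n^2}{2}-\mu(n,t)-O(n)$ edges.

Suppose that it contains $P_k^p$. There are $a\le p-1$ independent sets, so among any $p$ consecutive vertices of the path one lies in the union $X$ of the cliques. Successive vertices of the path that lie in $X$ are therefore adjacent, and the path meets only one of the cliques. Any $r$ consecutive vertices include at least $r-a$ vertices of this clique, so it has at least $(r-a)\lfloor t\rfloor$ vertices. This is false in (A) and (B). In (C), each clique together with all the independent sets has fewer than $k$ vertices, which is also a contradiction.
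\end{proof}

\begin{proof}[Proof of Corollary \ref{square}]
For $p=2$, subtracting \eqref{A} from $n^2/2$ gives the first two lines, while \eqref{B} and \eqref{C} give the last two. The fourth expression minus the third is $(31t^2-16nt+2n^2)/2$. For $n/4\le t\le n/3$ this changes sign only at $k=\kappa_0n$.

The bound in Conjecture \ref{conj} is $(n+t)^2/4+O(n)$. Subtracting the four expressions from $(n+t)^2/4$ leaves, respectively,
\[ \frac{t^2+u(2t-u)}{4},\qquad\frac{(u-3t)^2}{4},\qquad\frac{(n-3t)^2}{4},\qquad\frac{26nt-53t^2-3n^2}{4}. \]
The first and third are positive in their ranges. The second vanishes only when $n=(4q+3)t$ with $q\ge1$. In its range, the fourth is positive for $k<\kappa_1n$ and negative for $k>\kappa_1n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cycle}]
If $k^*=k$, the lower bound follows from $P_k^p\subseteq C_k^p$. Otherwise $r\nmid k$ and $\mu(n,k^*/r)=\frac{n^2}{2r}$. A proper $r$-colouring of $C_k^p$ would repeat $r$ distinct colours periodically, which is impossible when $r\nmid k$. So the balanced complete $r$-partite graph gives the lower bound.

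For the upper bound, label the cycle $1,\dots,k$ and order its vertices as $1,k,2,k-1,\dots$. Adjacent vertices of $C_k^p$ are at most $2p$ places apart, and every interval is a union of at most two arcs. If $r\mid k$, the periodic colouring satisfies Lemma \ref{embed}(i).

Otherwise let $j\in\{1,\dots,p\}$ be the remainder of $k$ modulo $r$. Since $k\ge pr$, we can cut the cycle into $j$ arcs with $r+1$ vertices followed by arcs with $r$ vertices. Colour each arc $1,2,\dots$ in order. This colouring is proper. The vertices of colour $r+1$ and their neighbours occupy only the first $O(p^2)$ places. Apply Lemma \ref{embed}(ii) with $k^*$ in place of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{band} and Corollary \ref{planar}]
The theorem is Lemma \ref{embed}(ii) with colour $r+1$ unused. Planar graphs are $4$-colourable, and those with $k$ vertices and bounded degree have bandwidth $O(k/\log k)$ \cite{BPTW}. So the case $p=3$, together with Theorem \ref{main}, gives the upper bound in the corollary. The graph $P_k^3$ has maximum degree at most $6$. It is planar, since each vertex can be drawn in a face bounded by its three predecessors. This gives the lower bound.
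\end{proof}

\section{Open problems}

Our results are asymptotic. Theorem \ref{weighted} has no error term, and the loss of $o(n^2)$ comes only from the passage through the regularity lemma. We expect much more to be true.

\begin{conjecture}
For fixed $p$, the error term in Theorem \ref{main} is $O(n)$, uniformly in $k$.
\end{conjecture}

A stability version of Theorem \ref{weighted} would be a natural first step towards exact values. It would have to allow several near-extremal structures, since the competing constructions tie at the transition points.

Theorem \ref{band} does not extend below $k=n/2$. Let $k\sim\kappa n$ with $1/r<\kappa<1/2$. In the $p$-th power of a path, replace each vertex of one colour class by $D$ independent copies, and choose the length so that the resulting graph $H$ has $k-O(1)$ vertices. Then $H$ has bounded degree and bandwidth, and its $r$-colouring is unique. For a large constant $D$, one colour class has more than $\lceil n/r\rceil$ vertices. So $H$ does not embed in the balanced complete $r$-partite graph, which has about $\frac{n^2}{2r}$ non-edges. On the other hand, for $\kappa$ close to $1/2$, formula \eqref{A} gives
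\[ \mu(n,k/r)=\frac{n^2}{2r}+(n-2k)^2\Big(\frac1{2(p-1)}-\frac1{2r}\Big), \]
so $H$ is harder to force than $P_k^p$.

Together with Theorem \ref{band}, this example settles the range $1/r<\kappa\le1/2$ when $\Delta$ is large: the edge density that forces all $r$-colourable graphs on $\kappa n$ vertices with maximum degree at most $\Delta$ and bandwidth $o(n)$ is $1-1/r$. We do not know this density for $0<\kappa<1/r$.

\begin{thebibliography}{99}

\bibitem{ABH} P. Allen, J. B\"ottcher and J. Hladk\'y. Filling the gap between Tur\'an's theorem and P\'osa's conjecture. J. London Math. Soc. (2), 84, 269--302 (2011).

\bibitem{ABHP} P. Allen, J. B\"ottcher, J. Hladk\'y and D. Piguet. A density Corr\'adi--Hajnal theorem. Canad. J. Math., 67, 721--758 (2015).

\bibitem{BPTW} J. B\"ottcher, K. P. Pruessmann, A. Taraz and A. W\"urfl. Bandwidth, expansion, treewidth, separators and universality for bounded-degree graphs. European J. Combin., 31, 1217--1227 (2010).

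\bibitem{BST} J. B\"ottcher, M. Schacht and A. Taraz. Proof of the bandwidth conjecture of Bollob\'as and Koml\'os. Math. Ann., 343, 175--205 (2009).

\bibitem{EG} P. Erd\H{o}s and T. Gallai. On maximal paths and circuits of graphs. Acta Math. Acad. Sci. Hungar., 10, 337--356 (1959).

\bibitem{ES} P. Erd\H{o}s and A. H. Stone. On the structure of linear graphs. Bull. Amer. Math. Soc., 52, 1087--1091 (1946).

\bibitem{FS} R. J. Faudree and R. H. Schelp. Path Ramsey numbers in multicolorings. J. Combin. Theory Ser. B, 19, 150--160 (1975).

\bibitem{Hn} E. K. Hng. Minimum degrees for powers of paths and cycles. arXiv:2005.02210.

\bibitem{HHLZ} J. Hou, C. Hu, X. Liu and Y. Zhang. Density Hajnal--Szemer\'edi theorem for cliques of size four. arXiv:2501.00801.

\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi. Proof of the Seymour conjecture for large graphs. Ann. Comb., 2, 43--60 (1998).

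\bibitem{KS} J. Koml\'os and M. Simonovits. Szemer\'edi's regularity lemma and its applications in graph theory. In: Combinatorics, Paul Erd\H{o}s is Eighty, Vol. 2, 295--352 (1996).

\bibitem{Ko} G. N. Kopylov. Maximal paths and cycles in a graph. Dokl. Akad. Nauk SSSR, 234, 19--21 (1977).

\bibitem{LS} R. Lang and N. Sanhueza-Matamala. On sufficient conditions for spanning structures in dense graphs. Proc. London Math. Soc., 127, 709--791 (2023).

\bibitem{Lu} T. \L uczak. $R(C_n,C_n,C_n)\le(4+o(1))n$. J. Combin. Theory Ser. B, 75, 174--187 (1999).

\bibitem{MS} T. S. Motzkin and E. G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. Canad. J. Math., 17, 533--540 (1965).

\bibitem{XKXZ} C. Xiao, G. O. H. Katona, J. Xiao and O. Zamora. The Tur\'an number of the square of a path. arXiv:1912.02726.

\bibitem{Yu} L.-T. Yuan. Extremal graphs of the $k$-th power of paths. arXiv:2003.12701.

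\bibitem{Zy} A. A. Zykov. On some properties of linear complexes. Mat. Sbornik, 24(66), 163--188 (1949).

\end{thebibliography}
\end{document}
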